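\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV=12]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hB}{\mathfrak{h}^{\textnormal{Ber}}}
\newcommand{\ttime}{\mathsf{t}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sss}{\mathbf{s}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
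\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A short proof of the $q$-TASEP / vertex model coupling]
{A Short Proof of the $q$-TASEP / Vertex Model Coupling\\ along Time-like Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Orr and Petrov which matches, along any
time-like path, the height function of the inhomogeneous stochastic higher spin
six vertex model with particle locations in a mixed geometric/Bernoulli
$q$-TASEP. The proof uses one local identity: the geometric jump of a single
particle hands a parameter of the vertex model from one column to the next. We
check this identity from the definitions, and the theorem follows by induction
along the path. A variant of the identity also gives a short proof of the other
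main result of Orr and Petrov, which expresses $q$-moments of the height
function through $q$-Whittaker difference operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Vertex models and $q$-TASEPs}

The stochastic higher spin six vertex model \cite{CP}, \cite{BP} contains many
integrable particle systems of the Kardar--Parisi--Zhang class as degenerations,
among them the discrete time $q$-TASEPs of \cite{BC15}. Orr and Petrov \cite{OP}
found a relation in the opposite direction. Along any up-right path, the height
function of the vertex model can be read off a $q$-TASEP which alternates between
two kinds of moves. This links the vertex model to $q$-Whittaker processes, and
it is the source of the determinantal structure used in \cite{KPS}.

The goal of this paper is to give a short and elementary proof of this relation
in its full generality. The only facts we take from elsewhere are that the jump
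distributions \eqref{eq:p} and \eqref{eq:phi} sum to one, and the second of these
is not needed for the main theorem.

\subsection{Coupling along time-like paths}

Fix $q\in(0,1)$ and parameters
\begin{equation}\label{eq:param}
  a_i>0,\qquad c_i\ge0,\qquad \be_i>0\qquad(i\ge1),
  \qquad\textnormal{with $a_ic_j<1$ for all $i,j$}.
\end{equation}
In the notation of \cite{OP}, $\nu_i=a_ic_i$ and $u_i=-\be_i$. Put
\begin{equation}\label{eq:L}
  \LL_{a,c,\be}(g,0):=\frac{1+a\be q^g}{1+a\be},\qquad
  \LL_{a,c,\be}(g,1):=\frac{1-ac\,q^g}{1+a\be}.
\end{equation}

The \emph{stochastic higher spin six vertex model} is sampled vertex by vertex in
the quadrant $\Z_{\ge1}^2$. Suppose that the vertex $(N,T)$ receives $g\ge0$
arrows from below and $j\in\{0,1\}$ arrows from the left. With probability
$\LL_{a_N,c_N,\be_T}(g,j)$ all of them leave upwards. Otherwise one leaves to the
right and the rest leave upwards. Under the \emph{step boundary condition}, one
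arrow enters each row from the left and none enter from below. The \emph{height
function} $\hh(N+1,T)$ counts the arrows passing from column $N$ to column $N+1$
in rows $1,\ldots,T$. When $c_1=0$, the first column emits arrows independently,
with probability $a_1\be_T/(1+a_1\be_T)$ in row $T$. This is the \emph{step
Bernoulli boundary condition}, and in this case we write $\hB$ for $\hh$.

The \emph{$q$-TASEPs} act on configurations $x_1>x_2>\ldots$ in $\Z$. The
\emph{gap} of particle $k$ is $g_k:=x_{k-1}-x_k-1$, with $g_1:=\infty$ and
$q^\infty:=0$. There are two kinds of moves, and both use the gaps as they were
before the move.
\begin{itemize}
\item In the \emph{Bernoulli move} $\BB_\be$ the particles are updated in the
order $k=1,2,\ldots$. Particle $k$ stays with probability
$\LL_{a_k,0,\be}(g_k,j)$, where $j\in\{0,1\}$ is the jump just made by particle
$k-1$ (take $j=0$ for $k=1$). Otherwise it jumps to the right by one.
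\item In the \emph{geometric move} $\GG_\al$ the particles jump independently.
Particle $k$ jumps to the right by $r$ with probability $p_{g_k,a_k\al}(r)$, where
\begin{equation}\label{eq:p}
  p_{g,\mu}(r):=\mu^r(\mu;q)_{g-r}\,\frac{(q;q)_g}{(q;q)_r(q;q)_{g-r}},
  \qquad 0\le r\le g\le\infty,
\end{equation}
and $(z;q)_n:=\prod_{i=0}^{n-1}(1-zq^i)$. For $0\le\mu<1$ these weights sum to
one over $r$, see \cite{BC15}.
\end{itemize}

A \emph{time-like path} $\{(N_\ttime,T_\ttime)\}_{\ttime=0}^{\MM}$ starts at
$(1,0)$ and increases one of its coordinates by one at each step. Given such a
path, start a process $\vec x(\ttime)$ from the \emph{step configuration}
$x_k=-k$. Apply $\BB_{\be_{T+1}}$ when the path goes from $(N,T)$ to $(N,T+1)$,
and apply $\GG_{c_{N+1}}$ when it goes from $(N,T)$ to $(N+1,T)$.

\begin{theorem}[{\cite[Theorems 1.1 and 5.14]{OP}}]\label{thm:main}
For any parameters \eqref{eq:param} with $c_1=0$ and any time-like path,
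\[
  \bigl\{\hB(N_\ttime+1,T_\ttime)\bigr\}_{\ttime=0}^{\MM}
  \ \stackrel{d}{=}\
  \bigl\{x_{N_\ttime}(\ttime)+N_\ttime\bigr\}_{\ttime=0}^{\MM}.
\]
\end{theorem}

The homogeneous statement \cite[Theorem 1.1]{OP} is the case $a_i\equiv1$,
$\be_i\equiv\be$, $c_2=c_3=\ldots=\al$.

\subsection{Method and earlier work}

We regard a row of the vertex model as a Bernoulli move in which particle $k$
carries the \emph{label} $c_k$. In the $q$-TASEP all labels are zero. Commuting a
Bernoulli move past the geometric jump of one particle shifts a label forward by
one position (Lemma~\ref{lem:swap}). So jumps of the particles behind particle
$N$ can install the labels $c_{N+1},c_{N+2},\ldots$ in the $q$-TASEP, and jumps
of the particles ahead of it can erase the labels $c_2,\ldots,c_N$ from the
vertex model. The two models then coincide, and particle $N$, which is the one
being observed, has not been touched.

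The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite[Section 5]{OP}. It starts from the commutation of $\BB_\be$ and $\GG_\al$,
which is derived there from spectral theory or from the Yang--Baxter equation and
fusion (Proposition 5.7). It then matches two pairs of joint distributions
(Propositions 5.10 and 5.11, the second by induction on the particle number), and
ends with an induction over Young diagrams and forked paths. Here all of this is
replaced by Lemma~\ref{lem:swap} and an induction along the given path.

Lemma~\ref{lem:swap} belongs to a known family of identities, and we claim no
novelty for it. Operators exchanging only one of the two parameters of
neighboring columns go back to Derkachov's factorization of the $R$-matrix
\cite{Der}, \cite{DKK}. For stochastic weights they appear in the deformed
Yang--Baxter equations of Borodin and Korotkikh \cite{BK}, \cite{Kor}. Petrov
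\cite{Pet} and Petrov and Saenz \cite{PS} realized parameter swaps as random
jumps of one particle, and composed them to shift a sequence of parameters.
Moreover, the first identity in \eqref{eq:two} below is the computation behind
\cite[Proposition 5.10]{OP}, and the second is a local form of a relation in the
proof of \cite[Proposition 5.11]{OP}. Comparing trajectories by intertwining is
classical \cite{RP}. Our contribution is to cut each geometric move at the
observed particle and to use the two halves as intertwiners, one for each model.

\subsection{Outline}

In Section~\ref{sec:moves} we introduce labels and prove the swap relation. In
Section~\ref{sec:coupling} we prove Theorem~\ref{thm:main}.
Section~\ref{sec:diff} is a complement which is not needed for this proof. There
we use the same computation to reprove the other main result of \cite{OP}, on
$q$-difference operators.

\section{Bernoulli and geometric moves}\label{sec:moves}

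In this section we write both models as products of Markov matrices and prove the
local identity relating them. No particle is influenced by those behind it, so we
keep only the first $L$ particles, for a fixed $L\ge N_\MM$. Matrices act on row
vectors, so that products are read chronologically from left to right. We write
$\delta$ for the point mass at the step configuration.

\subsection{Bernoulli moves with labels}\label{sub:labels}

\begin{definition}
Let $\sss=(s_1,\ldots,s_{L+1})$ be \emph{labels} with $0\le a_ks_k<1$. The Markov
matrix $\BB_\be[\sss]$ is defined like $\BB_\be$, except that particle $k$ stays
with probability $\LL_{a_k,s_k,\be}(g_k,j)$.
\end{definition}

This matrix does not depend on $s_1$, because $g_1=\infty$, nor on $s_{L+1}$,
because there is no such particle. We will therefore change these two labels
freely. For $1\le N\le L$ put
\[
  \BB_\be^{(N)}:=\BB_\be[\,\underbrace{0,\ldots,0}_{N},c_{N+1},\ldots,c_L,0\,].
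\]
At one extreme, $\BB^{(L)}_\be=\BB_\be$ is the $q$-TASEP move. At the other,
$\BB_\be^{(1)}$ is a row of the vertex model, as in \cite{CP}. Indeed, set
\begin{equation}\label{eq:y}
  y_k(T):=\hB(k+1,T)-k,\qquad 1\le k\le L.
\end{equation}
For $k\ge2$ the gap of $y_k(T)$ is the number of arrows leaving the vertex
$(k,T)$ upwards, and $y_k$ jumps exactly when an arrow leaves column $k$ to the
right. Hence $\vec y$ is the Markov chain with initial distribution $\delta$ and
transition matrices $\BB^{(1)}_{\be_1},\BB^{(1)}_{\be_2},\ldots$.

\subsection{Geometric jumps of one particle}

\begin{definition}
The Markov matrix $\Gamma_k(\al)$ moves particle $k$ to the right by $r$ with
probability $p_{g_k,a_k\al}(r)$, and leaves the other particles in place.
\end{definition}

If the particles jump one at a time starting from the back, then each of them
sees its original gap. Therefore
\begin{equation}\label{eq:factor}
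  \GG_\al=\Gamma_L(\al)\,\Gamma_{L-1}(\al)\cdots\Gamma_1(\al).
\end{equation}
Since $\Gamma_k(\al)$ involves only $x_{k-1}$ and $x_k$, it commutes with
$\Gamma_l(\al')$ when $|k-l|\ge2$. Also $\delta\,\Gamma_k(\al)=\delta$ for
$k\ge2$, since the corresponding gaps in the step configuration vanish.

\subsection{Swap relation}

\begin{lemma}\label{lem:swap}
Let $1\le m\le L$ and $0\le a_m\al<1$. Suppose that $(s_m,s_{m+1})=(0,\al)$, and
let $\sss'$ be $\sss$ with these two labels interchanged. Then
\begin{equation}\label{eq:swap}
  \BB_\be[\sss]\,\Gamma_m(\al)=\Gamma_m(\al)\,\BB_\be[\sss'].
\end{equation}
\end{lemma}

\begin{proof}
The case $\al=0$ is trivial, so let $\al>0$. Fix the initial configuration, and
let $g$ and $g'$ be the gaps of particles $m$ and $m+1$ in it. Particles
$1,\ldots,m-1$ move in the same way on both sides of \eqref{eq:swap}. Condition
on their jumps, and let $j$ be the jump of particle $m-1$ (for $m=1$ we have
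$j=0$, $g=\infty$). The particles behind particle $m+1$ react only to the jump of
that particle, and they do so in the same way on both sides. It remains to
compare the joint law of the displacements of particles $m$ and $m+1$.

Fix $0\le r\le g+j$ and $e\in\{0,1\}$. Consider the event that particle $m$
travels the total distance $r$, of which $e$ is covered in the Bernoulli move.
Let $A_e$ and $C_e$ be its probabilities on the left and on the right side of
\eqref{eq:swap}. By \eqref{eq:L}, the probability that particle $m$ travels the
distance $r$ and particle $m+1$ stays is $(1+a_{m+1}\be)^{-1}$ times
\[
  A_0\bigl(1+a_{m+1}\be q^{g'}\bigr)+A_1\bigl(1-a_{m+1}\al q^{g'}\bigr)
  \qquad\textnormal{or}\qquad
  C_0\bigl(1+a_{m+1}\be q^{g'+r}\bigr)+C_1,
\]
respectively. Thus it suffices to show that
\begin{equation}\label{eq:two}
  A_0+A_1=C_0+C_1,\qquad \be A_0-\al A_1=\be q^rC_0 .
\end{equation}
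(For $m=L$ only the first identity is needed.)

Put $b:=a_m\be$, $\mu:=a_m\al$ and $p_n:=p_{n,\mu}$, extended by zero outside
$[0,n]$. The first two columns of the following table are read off the
definitions. In the third, $K$ and $w$ are given by the last two rows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 & j=0 & j=1 & \textnormal{in both cases}\\ \hline
(1+b)A_0 & (1+bq^g)\,p_g(r) & p_{g+1}(r) & K\,(1+q^rw)\\
(1+b)A_1 & b(1-q^g)\,p_{g-1}(r-1) & b\,p_g(r-1) & K\,(1-q^r)\,\be/\al\\
(1+b)C_0 & (1+bq^{g-r})\,p_g(r) & (1-\mu q^{g-r})\,p_g(r) & K\,(1+w)\\
(1+b)C_1 & b(1-q^{g-r+1})\,p_g(r-1) & (b+\mu q^{g-r+1})\,p_g(r-1)
   & K\,(1-q^r)(\be/\al-w)\\ \hline
K & p_g(r) & p_{g+1}(r)/(1-q^{g+1}) & \\
w & bq^{g-r} & -q^{g-r+1} &
\end{array}
\end{equation}
To obtain the third column, use $b/\mu=\be/\al$ and the following ratios of the
weights \eqref{eq:p}, with $n=g+j$:
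\begin{equation}\label{eq:ratios}
\begin{split}
  \mu\,(1-q^n)\,p_{n-1}(r-1)&=(1-q^r)\,p_n(r),\\
  (1-\mu q^{n-r-1})(1-q^n)\,p_{n-1}(r)&=(1-q^{n-r})\,p_n(r),\\
  \mu\,(1-q^{n-r+1})\,p_n(r-1)&=(1-q^r)(1-\mu q^{n-r})\,p_n(r).
\end{split}
\end{equation}
Dropping the common factor $K/(1+b)$, we find that
$A_1-C_1=(1-q^r)w=C_0-A_0$ and $\be A_0-\al A_1=\be q^r(1+w)=\be q^rC_0$. This is
\eqref{eq:two}.
\end{proof}

\section{$q$-TASEP / vertex model coupling}\label{sec:coupling}

In this section we prove Theorem~\ref{thm:main} by mapping both models to the
intermediate chain with transition matrices $\BB^{(N)}_\be$.

\subsection{Two intertwinings}

For $2\le n\le L$, cut the product \eqref{eq:factor} with $\al=c_n$ into a rear
and a front part:
\[
  \GG_{c_n}=\RR_n\FF_n,\qquad
  \RR_n:=\Gamma_L(c_n)\cdots\Gamma_n(c_n),\qquad
  \FF_n:=\Gamma_{n-1}(c_n)\cdots\Gamma_1(c_n).
\]
For $1\le N\le L$ define the Markov matrices
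\[
  \UU_N:=\RR_{N+1}\RR_{N+2}\cdots\RR_L,\qquad
  \VV_N:=\FF_2\FF_3\cdots\FF_N,
\]
where an empty product is the identity. The first moves only particles with
numbers greater than $N$, and the second only particles with numbers less than
$N$. In particular, \emph{neither moves particle $N$}.

\begin{proposition}\label{prop:inter}
We have
\begin{equation}\label{eq:inter}
  \BB_\be\,\UU_N=\UU_N\,\BB_\be^{(N)},\qquad
  \BB^{(1)}_\be\,\VV_N=\VV_N\,\BB_\be^{(N)},\qquad
  \GG_{c_{N+1}}\UU_{N+1}=\UU_N\,\FF_{N+1},
\end{equation}
where in the last identity $N<L$.
\end{proposition}

\begin{proof}
Suppose that $s_n=\ldots=s_L=0$, and put $s_{L+1}=c_n$. By Lemma~\ref{lem:swap}
with $m=L,\ldots,n$, commuting $\BB_\be[\sss]$ past $\RR_n$ carries the label
$c_n$ from position $L+1$ to position $n$. Doing this for $n=N+1,\ldots,L$ in
turn gives the first identity.

By Lemma~\ref{lem:swap} with $m=n-1,\ldots,1$, commuting $\BB_\be^{(n-1)}$ past
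$\FF_n$ carries the label $c_n$ from position $n$ to position $1$, where it has
no effect. So $\BB^{(n-1)}_\be\FF_n=\FF_n\BB^{(n)}_\be$, which gives the second
identity.

Finally, $\FF_{N+1}$ is built from the $\Gamma_k$ with $k\le N$, and $\UU_{N+1}$
from those with $k\ge N+2$. Hence they commute, and
$\RR_{N+1}\FF_{N+1}\UU_{N+1}=\RR_{N+1}\UU_{N+1}\FF_{N+1}=\UU_N\FF_{N+1}$.
\end{proof}

\subsection{Induction along the path}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix integers $h_0,\ldots,h_\MM$. Let $\OO_\ttime$ be the diagonal matrix given by
the indicator of $x_{N_\ttime}+N_\ttime=h_\ttime$. It commutes with
$\UU_{N_\ttime}$ and $\VV_{N_\ttime}$, since these do not move particle
$N_\ttime$. Define row vectors by $\pi_0=\rho_0=\delta\,\OO_0$ and
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
  \pi_{\ttime+1}=\pi_\ttime\,\BB_{\be_{T+1}}\OO_{\ttime+1},\quad&
  \rho_{\ttime+1}=\rho_\ttime\,\BB^{(1)}_{\be_{T+1}}\OO_{\ttime+1}\quad&
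  \textnormal{for a step $(N,T)\to(N,T+1)$},\\
  \pi_{\ttime+1}=\pi_\ttime\,\GG_{c_{N+1}}\OO_{\ttime+1},&
  \rho_{\ttime+1}=\rho_\ttime\,\OO_{\ttime+1}&
  \textnormal{for a step $(N,T)\to(N+1,T)$}.
\end{array}
\]
The total mass of $\pi_\MM$ is the probability that
$x_{N_\ttime}(\ttime)+N_\ttime=h_\ttime$ for all $\ttime$. By \eqref{eq:y}, the
total mass of $\rho_\MM$ is the probability that
$\hB(N_\ttime+1,T_\ttime)=h_\ttime$ for all $\ttime$. Markov matrices preserve
total mass, so it is enough to prove that
\begin{equation}\label{eq:invariant}
  \pi_\ttime\,\UU_{N_\ttime}=\rho_\ttime\,\VV_{N_\ttime}
  \qquad\textnormal{for all $\ttime$}.
\end{equation}

For $\ttime=0$ this holds because $\delta\,\UU_1=\delta$ and $\VV_1$ is the
identity. Assume it for some $\ttime$, and write $N=N_\ttime$ and
$\OO=\OO_{\ttime+1}$. For a vertical step with parameter $\be$, the first two
identities in \eqref{eq:inter} give
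\[
  \pi_{\ttime+1}\UU_N=\pi_\ttime\,\UU_N\BB^{(N)}_\be\OO
  =\rho_\ttime\,\VV_N\BB^{(N)}_\be\OO=\rho_{\ttime+1}\VV_N .
\]
For a horizontal step, the third identity and $\VV_N\FF_{N+1}=\VV_{N+1}$ give
\[
  \pi_{\ttime+1}\UU_{N+1}=\pi_\ttime\,\UU_N\FF_{N+1}\OO
  =\rho_\ttime\,\VV_N\FF_{N+1}\OO=\rho_{\ttime+1}\VV_{N+1}.
\]
This proves \eqref{eq:invariant} and the theorem.
\end{proof}

\subsection{Extensions and remarks}

\begin{remark}
The step configuration entered only through $\delta\,\UU_1=\delta$. The same
proof therefore matches the $q$-TASEP started from any distribution $\pi$ with
the chain $\vec y$ started from $\pi\,\UU_1$. The latter is the vertex model with
random arrows entering from below, their numbers being the initial gaps of
$\vec y$.
\end{remark}

\begin{remark}
We allowed any of the $c_i$ to vanish, so the generalized step Bernoulli boundary
condition of \cite[Proposition 5.16]{OP} is covered. Also, carrying a label $\al$
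all the way from position $L+1$ to position $1$ shows that
$\BB_\be\GG_\al=\GG_\al\BB_\be$. Thus this commutation, an input in \cite{OP}, is
here a by-product.
\end{remark}

\section{Action of $q$-Whittaker difference operators}\label{sec:diff}

In this section we consider the step boundary condition, with arbitrary $c_1$.
Fix $T\ge0$, write $\nu_i=a_ic_i$, and put
\[
  \Phi_M:=\prod_{i=1}^M\prod_{t=1}^T(1+a_i\be_t),\qquad
  \DD_N:=\sum_{r=1}^N\ \prod_{i=1}^N(1-c_ia_r)
  \prod_{\substack{1\le i\le N\\ i\ne r}}\frac{a_i}{a_i-a_r}\ \mathcal{T}_{q;a_r}.
\]
Here $\mathcal{T}_{q;a_r}$ replaces $a_r$ by $qa_r$ and keeps all the $c_i$
fixed. The operator $\DD_N$ is the conjugated $q$-Whittaker operator of
\cite[Section 4.1]{OP}.

\begin{theorem}[{\cite[Theorem 4.9]{OP}}]\label{thm:diff}
For $M\ge N_1\ge\ldots\ge N_\ell\ge1$,
\begin{equation}\label{eq:diff}
  \EE\prod_{k=1}^{\ell}\Bigl(q^{\hh(N_k+1,T)}-q^{T+\ell-k}\nu_1\cdots\nu_{N_k}\Bigr)
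  =\frac{\DD_{N_\ell}\cdots\DD_{N_1}\Phi_M}{\Phi_M}.
\end{equation}
Both sides are equal to
\begin{equation}\label{eq:integral}
  \frac{(-1)^\ell q^{\ell(\ell-1)/2}}{(2\pi\mathbf{i})^\ell}
  \oint\cdots\oint\prod_{k<l}\frac{z_k-z_l}{z_k-qz_l}
  \prod_{k=1}^\ell\biggl(\,\prod_{i=1}^{N_k}\frac{a_i-\nu_iz_k}{a_i-z_k}
  \prod_{t=1}^T\frac{1+q\be_tz_k}{1+\be_tz_k}\,\frac{dz_k}{z_k}\biggr).
\end{equation}
The contours are positively oriented simple closed curves in the right
half-plane. Each surrounds $a_1,\ldots,a_{N_1}$, and the $z_k$ contour surrounds
$q$ times the $z_l$ contour for all $l>k$.
\end{theorem}

The proof in \cite{OP} goes through an explicit symmetrization formula for the
law of a row. We use instead the symmetry in the labels, and interpolate in one
spectral parameter in the manner of Korepin \cite{Kpn}. For related eigenrelations
see \cite{BMP}, \cite{MP}.

Let $\II_N\subseteq\{1,\ldots,T\}$ be the random set of rows in which an arrow
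leaves column $N$ to the right, so that $\hh(N+1,T)=|\II_N|$. Put
$Z_{N,I}:=\Phi_N\,\prob(\II_N=I)$. This is a sum, over arrow configurations in
the $N\times T$ rectangle, of products of the numerators of the vertex
probabilities. In particular, it is a polynomial in the $a_i$, $c_i$ and $\be_t$.

\subsection{Symmetry in the labels}

\begin{lemma}\label{lem:sym}
The polynomial $Z_{N,I}$ is symmetric in $c_1,\ldots,c_N$.
\end{lemma}

\begin{proof}
Take $L=N$ and adjoin a particle $x_0$ which starts at $0$ and jumps in every
Bernoulli move. Now $g_1$ is finite, and as in Section~\ref{sub:labels} the moves
with labels $\sss=(c_1,\ldots,c_N,0)$ produce the chain $\hh(k+1,\cdot)-k$. Fix
$m<N$ and write $(c_m,c_{m+1})=(\gamma,\al)$. As $Z_{N,I}$ is a polynomial, we may
assume that $\gamma<q\al$. Put $\mu=a_m\al$ and $\nu=a_m\gamma$. Let $\Gamma$ move
particle $m$ according to the $q$-Hahn distribution
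\begin{equation}\label{eq:phi}
  \varphi_g(r):=\mu^r\,\frac{(\nu/\mu;q)_r(\mu;q)_{g-r}}{(\nu;q)_g}\,
  \frac{(q;q)_g}{(q;q)_r(q;q)_{g-r}},\qquad 0\le r\le g,
\end{equation}
which sums to one for $0\le\nu<\mu<1$ \cite{Pov}. We claim that
$\BB_\be[\sss]\,\Gamma=\Gamma\,\BB_\be[\sss']$, where $\sss'$ has $\gamma$ and
$\al$ interchanged.

We follow the proof of Lemma~\ref{lem:swap} and put $\sigma:=\gamma q^{r-1}$. On
the right side particle $m+1$ now has the label $\gamma$, so \eqref{eq:two} becomes
\begin{equation}\label{eq:two'}
  A_0+A_1=C_0+C_1,\qquad \be A_0-\al A_1=\be q^rC_0-\sigma C_1 .
\end{equation}
In the first two columns of \eqref{eq:table}, $p$ is replaced by $\varphi$. In
addition, for $j=1$ the entries $(1+b)A_0$ and $K$ gain the factor $1-\nu q^g$,
and $(1+b)A_1$ becomes $(b+\nu q^g)\varphi_g(r-1)$. In \eqref{eq:ratios}, the
leading factor $\mu$ in the first and third lines becomes
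$\mu-\nu q^{r-1}=a_m(\al-\sigma)$, and the right sides of the first two lines gain
the factor $1-\nu q^{n-1}$. With the same $w$, and dropping $K/(1+b)$, we get
\[
  A_0=1+q^rw,\quad A_1=(1-q^r)\frac{\be-\sigma w}{\al-\sigma},\quad
  C_0=1+w,\quad C_1=(1-q^r)\frac{\be-\al w}{\al-\sigma}.
\]
Hence $A_1-C_1=(1-q^r)w=C_0-A_0$ and
$\al A_1-\sigma C_1=(1-q^r)\be=\be(A_0-q^rC_0)$, which is \eqref{eq:two'}.

The matrix $\Gamma$ fixes $\delta$ and does not move particle $N$. Apply it after
the last Bernoulli move and commute it back to time zero, past the moves and past
the indicators prescribing the trajectory of particle $N$. This shows that the
trajectory has the same law under $\sss$ and $\sss'$.
\end{proof}

\subsection{Eigenrelation}

The case $I=\varnothing$ of the next statement is \cite[Lemma 4.6]{OP}.

\begin{proposition}\label{prop:eigen}
For all $I\subseteq\{1,\ldots,T\}$ we have
$\DD_NZ_{N,I}=\bigl(q^{|I|}-q^T\nu_1\cdots\nu_N\bigr)Z_{N,I}$.
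\end{proposition}

\begin{proof}
We treat the parameters as indeterminates and use induction on $T$. For $T=0$ the
claim is $\DD_N1=1-\nu_1\cdots\nu_N$. It says that the residues of
$z^{-1}\prod_{i\le N}(a_i-\nu_iz)/(a_i-z)$ on the Riemann sphere sum to zero. For
$T\ge1$, let $Z'$ be the polynomial attached to the rows $2,\ldots,T$ and the set
$I\setminus\{1\}$.

If $1\in I$, then the arrow entering the bottom row crosses all $N$ columns, so
$Z_{N,I}=Z'\prod_{i\le N}a_i(\be_1+c_i)$. Each shift in $\DD_N$ multiplies the
last product by $q$, and the claim follows from the one for $Z'$.

If $1\notin I$, then this arrow turns up in some column $i$, with the weight
$1-\nu_i$, which does not involve $\be_1$. So both sides of the claim are
polynomials in $\be_1$ of degree less than $N$. It suffices to compare them at
$\be_1=-c_1,\ldots,-c_N$. Since $\DD_N$ and the eigenvalue are symmetric in the
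$c_i$, Lemma~\ref{lem:sym} reduces this to $\be_1=-c_1$. At this point the arrow
must turn up in column $1$, and the bottom row has the weight
$P:=\prod_{i\le N}(1-a_ic_1)$. Every vertex of column $1$ has $j=1$, so its weight
depends on $g$ and $c_1$ only through $c_1q^g$. The extra arrow in this column
thus amounts to replacing $c_1$ by $qc_1$:
\[
  Z_{N,I}\big|_{\be_1=-c_1}=P\cdot Z'\big|_{c_1\to qc_1}.
\]
Directly from the definition, $P^{-1}\DD_NP=\DD_N|_{c_1\to qc_1}$. The same
substitution turns the eigenvalue $q^{|I|}-q^{T-1}\nu_1\cdots\nu_N$ of $Z'$ into
the required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We prove \eqref{eq:diff} by induction on $\ell$, the case $\ell=0$ being trivial.
Put $N=N_\ell$. The columns to the right of column $N$ see the first $N$ columns
only through $\II_N$. Hence
$\Phi_M\prob(\II_{N_1}=I_1,\ldots,\II_{N_\ell}=I_\ell)$ equals $Z_{N,I_\ell}$
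times a function not involving $a_1,\ldots,a_N$. Multiply \eqref{eq:diff} for
$\ell-1$ by $\Phi_M$, write its left side as a sum over $I_1,\ldots,I_\ell$, and
apply $\DD_N$. Each product $\nu_1\cdots\nu_{N_k}$ with $k<\ell$ gains a factor
$q$, because $N\le N_k$. Proposition~\ref{prop:eigen} supplies the factor with
$k=\ell$. This gives \eqref{eq:diff} for $\ell$.

The passage to \eqref{eq:integral} is the standard iteration of \cite{BC14}. By
continuity we may take the $a_i$ generic. For rational $f$, the residue theorem
gives
\[
  \frac{\DD_N\prod_{i\le N}f(a_i)}{\prod_{i\le N}f(a_i)}
  =-\frac1{2\pi\mathbf{i}}\oint\prod_{i=1}^N\frac{a_i(1-c_iz)}{a_i-z}\,
  \frac{f(qz)}{f(z)}\,\frac{dz}{z},
\]
where the contour surrounds $a_1,\ldots,a_N$ and no other poles. Start with
$f(a)=\prod_t(1+a\be_t)$. Under the integral sign, the $k$th application
multiplies $f(a)$ by $a/(a-z_k)$, and hence multiplies $f(qz)/f(z)$ by
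$q(z_k-z)/(z_k-qz)$. The nesting keeps the shifted points $q^na_i$,
$n\le\ell-k$, inside the $z_k$ contour, and keeps the pole $z=z_k/q$ outside the
later contours. After $\ell$ applications we obtain \eqref{eq:integral}.
\end{proof}

\end{document}
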